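\documentclass[12pt,reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Char}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\kr}{\underline{k}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Dst}{D_{\mathrm{st}}}

\begin{document}

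\title[Coinvariants of \'etale cohomology over MLF's]
{Coinvariants of \'etale cohomology over mixed-characteristic local fields without weight spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamamura recently proved that sub-$p$-adic fields are quasi-highly Kummer-faithful, by bounding the weights in the inertia coinvariants of \'etale cohomology over a $p$-adic field and establishing a $p$-adic counterpart.
That proof computes the monodromy operator on the $\ell$-adic and $p$-adic weight spectral sequences.
We prove the same theorem without either of them.
They are replaced by one elementary statement about the special fiber, independent of the coefficients, which comes from the fact that a divisor of degree zero on a curve over a finite field has a principal multiple.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section*{Introduction}

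Mochizuki proved Grothendieck's anabelian conjecture for hyperbolic curves over sub-$p$-adic fields \cite{Mo1}, and later singled out the larger class of Kummer-faithful fields, over which the Kummer theory needed for anabelian reconstruction is available \cite{Mo2}.
Ozeki and Taguchi introduced a cohomological variant of this class and asked the following (cf.\ \cite{OT}):
\begin{center}
Is every sub-$p$-adic field quasi-highly Kummer-faithful?
\end{center}
A perfect field is called \emph{quasi-highly Kummer-faithful} if each of its finite extensions $K$ has the following property:
\begin{itemize}
\item[$(\dagger)$] $H^i(X_{\overline K},\Q_\square)_{G_K}=0$ for all proper smooth varieties $X$ over $K$, all $i>0$, and all primes $\square\neq\Char K$.
\end{itemize}
For an MLF (cf.\ \S0), Jannsen derived $(\dagger)$ from the $\ell$-adic and $p$-adic monodromy weight conjectures \cite{Jannsen}.
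Yamamura obtained it unconditionally, as part of the following theorem \cite[Theorems 1.6, 1.15]{Yamamura}.
The purpose of this paper is to give a simpler proof.

\begin{introthm}[Theorem \ref{main}]\label{A}
Let $k$ be an MLF of residue characteristic $p$, let $\ell\neq p$ be a prime, and let $X$ be a proper smooth variety over $k$ of dimension $d\geq1$.
\begin{enumerate}
\item For $0<i<2d$, the representation $H^i(X_{\kb},\Q_\ell)^{I_k}$ is mixed with weights in
\[[\max(0,2i-2d),\ \min(2i,2d)-1].\]
For $i\in\{0,2d\}$ it is pure of weight $i$.
\item For $0<i<2d$, the representation $H^i(X_{\kb},\Q_\ell)_{I_k}$ is mixed with weights in
\[[\max(0,2i-2d)+1,\ \min(2i,2d)].\]
For $i\in\{0,2d\}$ it is pure of weight $i$.
\item Let $\square\in\{\ell,p\}$. If $i\neq2d$ and $r\notin[\max(0,i-d),\,\max(0,\min(i,d)-1)]$, then
\[H^i(X_{\kb},\Q_\square(r))^{G_k}=0.\]
In particular, $H^i(X_{\kb},\Q_\square)_{G_k}=0$ for $i\neq0$.
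\end{enumerate}
\end{introthm}

Specialization then answers the question, as in \cite[Proposition 3.6, Theorem 3.7]{Yamamura}.

\begin{introthm}[Theorem \ref{subpadic}]\label{B}
If all finite extensions of a field satisfy $(\dagger)$, then so do all its finitely generated extensions.
Every sub-$p$-adic field is quasi-highly Kummer-faithful.
\end{introthm}

Theorem \ref{A} reduces to the case where $i=d$ and $X$ has a strictly semi-stable model, with special fiber $Y$.
Yamamura treats this case with the weight spectral sequence of Rapoport and Zink \cite{RZ}, and again with that of Mokrane and Nakkajima \cite{Mokrane,Nakkajima}.
For each of them the argument needs the degeneration at $E_2$, the description of the differentials by Gysin and restriction maps, and the description of the monodromy operator $N$ on $E_1$.
It concludes that $N^d\colon E_2^{-d,2d}\to E_2^{d,0}$ is bijective.

The theorem needs less than this.
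The only classes that could contribute weight zero to the coinvariants come from the finite set $P$ of points where $d+1$ components of $Y$ meet.
They lie in the image of $N$ as soon as their product with the class of a uniformizer $\pi$ vanishes.
We show that this product is already torsion before any cohomology theory is chosen.
Let $M_Y$ be the sheaf of groups associated with the log structure of $Y$ (cf.\ \S1).

\begin{introprop}[Proposition \ref{key}]\label{C}
If the points of $P$ are rational, then the composite
\[\Z^P\longrightarrow H^d(Y,\Z)\xrightarrow{\ \pi\ }H^d(Y,M_Y)\]
has finite image.
\end{introprop}

The proof uses only divisors on curves.
We apply the Kummer map to this statement in the $\ell$-adic case, and $\dlog$ in the $p$-adic case.
Of the theory behind the two weight spectral sequences we keep only the starting points: the cohomology sheaves of nearby cycles, and the de Rham--Witt complex with the definition of $N$.
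Like \cite{Yamamura}, we use alterations, the hard Lefschetz theorem, the Weil conjectures and, for $\square=p$, Tsuji's comparison theorem.
We neither use nor reprove the bijectivity of $N^d$.

The same argument covers the larger residue fields considered in \cite{Yamamura}.
The next statement is the implication (i)$\Rightarrow$(ii) of \cite[Propositions 3.12, 3.15]{Yamamura}.
It is the only implication there that uses weight spectral sequences, and we do not revisit the others.

\begin{introthm}[Theorem \ref{large}]\label{D}
Let $k$ be a CDVF whose residue field $\kr$ is algebraic over $\F_p$, and let $\square\neq\Char k$ be a prime.
If $G_{\kr}$ has a nontrivial pro-$\square$ quotient, then Theorem \ref{A}\,\textup{(iii)} holds for $k$ and $\square$.
\end{introthm}

Several ideas below have precedents.
Proposition \ref{C} uses the orthogonal decomposition of cochains into coboundaries and cycles \cite{Eckmann}.
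This is the positivity that also underlies \cite[Proposition 1.5]{Yamamura} and Grothendieck's monodromy pairing \cite[Expos\'e IX]{SGA7}.
The combinatorial origin of weight zero is the subject of \cite{Berkovich}, and the use of Witt vector cohomology for slopes less than one appears in \cite{BBE,Wu}.
Achinger and Ogus describe Betti and $\ell$-adic monodromy in terms of the log structure \cite{AO}.
The reduction to the middle degree and the two deductions in \S3 follow \cite{Yamamura}, and are proved here for completeness.

\section{Notations and conventions}

\noindent\textbf{Fields:}
$G_k$ is the absolute Galois group of a field $k$.
A CDVF is a complete discrete valuation field, and an MLF is a finite extension of some $\Q_p$.
A field is sub-$p$-adic if it embeds in a finitely generated extension of $\Q_p$.
For a CDVF $k$, the symbols $\cO_k$, $\pi$, $\kr$, $I_k$ denote its valuation ring, a uniformizer, its residue field and its inertia group.

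\medskip
\noindent\textbf{Modules:}
$A^G$ and $A_G$ are invariants and coinvariants.
Weights refer to the geometric Frobenius.
For $\kr$ perfect of characteristic $p$, put $W=W(\kr)$ and $K_0=W[1/p]$.
The $\varphi$-module $K_0(r)$ has slope $-r$.
An object is \emph{built from} a family of objects if it has a finite filtration in which each graded piece is a subquotient of a member of the family.

\medskip
\noindent\textbf{Schemes:}
Varieties are separated, geometrically integral and of finite type.
For a $\kr$-scheme $S$, we denote by $\overline S$ its base change to an algebraic closure of $\kr$.

\medskip
\noindent\textbf{Cohomologies:}
Sheaves are \'etale sheaves, and a sheaf on a finite $Y$-scheme is identified with its direct image on $Y$.
Crystalline cohomology is taken with $p$ inverted.
All inverse limits of cohomology groups below are limits of modules of finite length, and so preserve exactness.

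\section{Divisors on the special fiber}

In this section, we prove Proposition \ref{C}.

Throughout \S\S1 and 2, $k$ is a CDVF whose residue field is algebraic over $\F_p$.
Let $\fX$ be a projective strictly semi-stable $\cO_k$-scheme whose generic fiber $j\colon X\hookrightarrow\fX$ is a smooth variety of dimension $d\geq1$.
Let $Y_1,\dots,Y_t$ be the components of the special fiber $Y$, and let $Y^{(a)}$ be the disjoint union of their $(a+1)$-fold intersections.
Thus $P=Y^{(d)}$ is a finite set of points, possibly empty, and $Y^{(d-1)}$ is a disjoint union of smooth projective curves.
We assume that the points of $P$ are $\kr$-rational, and then call $\fX$ a \emph{split model} of $X$.
This can be arranged by a finite unramified extension of $k$.

For a closed subscheme $Z\subseteq Y$, put
\[U_Z=\ker(\cO_\fX^\times|_Z\to\cO_Z^\times),\qquad M_Z=(j_*\cO_X^\times)|_Z\,/\,U_Z.\]
Taking orders along the $Y_s$ gives an exact sequence
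\begin{equation}\label{orders}
0\longrightarrow\cO_Z^\times\longrightarrow M_Z\longrightarrow\Big(\bigoplus_s\Z_{Y_s}\Big)\Big|_Z\longrightarrow0.
\end{equation}
The global section $\pi$ has order one along each $Y_s$, and defines a map $\pi\colon\Z_Z\to M_Z$.

\begin{lem}\label{MV}
Let $\cF_Z$ denote one of $\Z_Z$, $W_n\cO_Z$, $M_Z$.
With alternating sums of restrictions as differentials, the following sequence is exact:
\[0\longrightarrow\cF_Y\longrightarrow\cF_{Y^{(0)}}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\cF_{Y^{(d)}}\longrightarrow0.\]
\end{lem}

\begin{proof}
This is the usual Mayer--Vietoris resolution.
By \eqref{orders}, it suffices to treat $\cO_Z^\times$, $W_n\cO_Z$, and the restriction to $Z$ of a fixed sheaf.
In each case, for closed subschemes $A,B$, the sequence
\[0\to\cF_{A\cup B}\to\cF_A\oplus\cF_B\to\cF_{A\cap B}\to0\]
is exact on stalks.
Indeed, $\cO_{A\cup B}=\cO_A\times_{\cO_{A\cap B}}\cO_B$, and units and Witt vectors lift along surjections of local rings.
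Take $A=Y_1\cup\dots\cup Y_{t-1}$ and $B=Y_t$.
Then $A\subset\fX$ and $A\cap B\subset Y_t$ are both unions of $t-1$ regular divisors with normal crossings, so induction on the number of divisors applies.
\end{proof}

The spectral sequence $H^b(Y^{(a)},\cF_{Y^{(a)}})\Rightarrow H^{a+b}(Y,\cF_Y)$ of such a resolution has an edge map
\[c\colon\Gamma(P,\cF_P)\longrightarrow H^d(Y,\cF_Y).\]
It is functorial in the resolution, it kills $\delta\,\Gamma(Y^{(d-1)},\cF_{Y^{(d-1)}})$, and
\begin{equation}\label{coker}
\operatorname{coker}c\ \text{ is built from the groups }\ H^b(Y^{(d-b)},\cF_{Y^{(d-b)}}),\quad1\leq b\leq d.
\end{equation}

\begin{prop}\label{key}
The composite $\Z^P\xrightarrow{c}H^d(Y,\Z)\xrightarrow{\pi}H^d(Y,M_Y)$ has finite image.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of components of $Y^{(d-1)}$.
The map $\delta\colon\Z^{\mathcal C}\to\Z^P$ has a matrix $(\epsilon_{y,C})$ with $\epsilon_{y,C}=\pm1$ if $y\in C$ and $\epsilon_{y,C}=0$ otherwise.
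Since the standard form on $\Q^P$ is positive definite, $\im\delta+\ker\delta^{\mathsf T}$ has finite index in $\Z^P$.
As $c$ kills $\im\delta$, it suffices to show that each $z\in\ker\delta^{\mathsf T}$ has torsion image.

The equation $\delta^{\mathsf T}z=0$ says that, on every $C\in\mathcal C$, the divisor $\sum_{y\in P\cap C}\epsilon_{y,C}z_y\,[y]$ has degree zero.
The group $\operatorname{Pic}^0(C)$ is torsion, because $\kr$ is algebraic over $\F_p$.
After replacing $z$ by a positive multiple, we may therefore write this divisor as $\operatorname{div}f_C$ for every $C$.

At $y\in P\cap C$, exactly one component $Y_{s(y,C)}$ passes through $y$ without containing $C$, and its local equation restricts to a uniformizer of $C$.
Hence restriction to $C$ identifies the sections of $M_C$ of order zero along the components containing $C$ with the rational functions on $C$ that are invertible outside $P$.
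In this way $f_C\in\Gamma(C,M_C)$.
At $y$, it has order $\epsilon_{y,C}z_y$ along $Y_{s(y,C)}$ and order zero along the other components.

Put $f=(f_C)_C$ and fix $y\in P$.
As $C$ runs through the $d+1$ curves through $y$, the component $Y_{s(y,C)}$ runs once through the components through $y$.
Therefore
\[(\delta f)_y=\prod_{C\ni y}f_C^{\,\epsilon_{y,C}}\in\Gamma(y,M_y)\]
has order $z_y$ along every component through $y$, as does $\pi^{z_y}$.
By \eqref{orders}, their ratio lies in the torsion group $\kr^\times$.
The image of $z$ in $H^d(Y,M_Y)$ is $c\big((\pi^{z_y})_y\big)$, and it is torsion because $c(\delta f)=0$.
\end{proof}

Let $\Lambda\subseteq H^d(Y,\Z)$ be the group of classes in $c(\Z^P)$ whose image in $H^d(Y,M_Y)$ is zero.
By Proposition \ref{key}, it has finite index in $c(\Z^P)$.

\section{Coinvariants of \'etale cohomology over MLF's}

In this section, we prove Theorem \ref{A}.
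In Propositions \ref{ladic} and \ref{padic}, $X$ has a split model and the notation is that of \S1.
Both proofs show first that $\Lambda$ dies in the coinvariants, and then describe what remains.

\medskip
Let $\ell\neq p$.
Recall that $H^d(X_{\kb},\Q_\ell)=H^d(\Yb,R\Psi\Q_\ell)$, that $R^0\Psi\Q_\ell=\Q_\ell$, and that for $m\geq0$ there is a $G_k$-equivariant exact sequence
\begin{equation}\label{nearby}
0\longrightarrow R^m\Psi\Q_\ell(m)\longrightarrow\Q_{\ell,\Yb^{(m)}}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\Q_{\ell,\Yb^{(d)}}\longrightarrow0
\end{equation}
(cf.\ \cite[\S1.1]{Saito}).

\begin{prop}\label{ladic}
The $G_{\kr}$-representation $H^d(X_{\kb},\Q_\ell)_{I_k}$ is built from the representations $H^b(\Yb^{(a)},\Q_\ell)(-m)$ with $a,b,m\geq0$ and $1\leq b+m\leq d$.
\end{prop}

\begin{proof}
Put $V=H^d(X_{\kb},\Q_\ell)$.
Let $T\subseteq V$ be the subspace spanned by the image of $\Lambda$, or equivalently of $c(\Z^P)$, under $H^d(Y,\Z)\to H^d(\Yb,\Q_\ell)\to V$.

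We claim that $T$ maps to zero in $V_{I_k}$.
Let $x\in\Lambda$, and let $x_n$ be its image under
\[H^d(Y,\Z)\to H^d(Y,\Z/\ell^n)=H^d(\fX,\Z/\ell^n)\to H^d(X,\Z/\ell^n).\]
The Kummer sequence gives the second arrow in
\[\Z\xrightarrow{\ \pi\ }(j_*\cO_X^\times)|_Y\longrightarrow(Rj_*\mu_{\ell^n})|_Y[1].\]
By proper base change, the composite sends $x$ to $(\pi)\cup x_n\in H^{d+1}(X,\mu_{\ell^n})$, where $(\pi)$ is the Kummer class of $\pi$.
Since $x\in\Lambda$, its image under the first arrow comes from $H^d(Y,U_Y)$.
This group is $\ell$-divisible, as $U_Y$ is uniquely $\ell$-divisible by Hensel's lemma.
Hence $(\pi)\cup x_n=0$.
Now $I_k$ has $\ell$-cohomological dimension one, so the Hochschild--Serre spectral sequence over the maximal unramified extension $k^{\mathrm{ur}}$ gives an injection
\[H^d(X_{\kb},\Z/\ell^n)_{I_k}\cong H^1\big(I_k,H^d(X_{\kb},\mu_{\ell^n})\big)\hookrightarrow H^{d+1}(X_{k^{\mathrm{ur}}},\mu_{\ell^n}).\]
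It sends the class of $x_n$ to $\pm(\pi)\cup x_n$, because $(\pi)$ restricts to the tame character $I_k\to\mu_{\ell^n}$.
Passing to the limit over $n$ proves the claim.

Thus $V_{I_k}$ is a quotient of $V/T$.
The latter is built from the cokernel of $c\colon\Q_\ell^P\to H^d(\Yb,\Q_\ell)$ and the groups $H^{d-m}(\Yb,R^m\Psi\Q_\ell)$ with $m\geq1$.
By \eqref{nearby} for $m=0$ and \eqref{coker}, this cokernel is built from the $H^b(\Yb^{(d-b)},\Q_\ell)$ with $1\leq b\leq d$.
By \eqref{nearby} for $m\geq1$, the other groups are built from the $H^b(\Yb^{(a)},\Q_\ell)(-m)$ with $b\leq d-m$.
\end{proof}

For the $p$-adic analogue, assume that $\Char k=0$.
We use the following standard facts about the de Rham--Witt complex $W_n\omega^\bullet$ of $Y$.
For (a) and (b), see \cite[\S\S1, 4]{HK}, with the complements in \cite[Part II]{Nakkajima}.
\begin{enumerate}[label=(\alph*)]
\item The $W_n\omega^m$ are coherent $W_n\cO_Y$-modules, $W_n\omega^0=W_n\cO_Y$, and the $W$-module $H=\varprojlim_nH^d(Y,W_n\omega^\bullet)$ is finitely generated.
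Its Frobenius $\varphi$ is induced by $p^mF$ in degree $m$, where $\mathrm dF=pF\mathrm d$.
\item There is an exact sequence of complexes
\[0\longrightarrow W_n\omega^\bullet[-1]\xrightarrow{\ \wedge\theta\ }W_n\widetilde\omega^\bullet\longrightarrow W_n\omega^\bullet\longrightarrow0,\]
whose connecting map defines $N$.
Here $\theta=\dlog\pi$, for a homomorphism $\dlog\colon M_Y\to W_n\widetilde\omega^1$ with values in closed forms.
\item $H^d(X_{\kb},\Q_p)$ is semi-stable, and $D=\Dst(H^d(X_{\kb},\Q_p))$ is isomorphic to $H[1/p]$ as a $(\varphi,N)$-module \cite[Theorem 0.2]{Tsuji}.
\item For $S$ proper and smooth over $\kr$, the $\varphi$-module $H^b(S,W\cO_S)[1/p]$ is the part of $H^b_\crys(S)$ of slopes less than one \cite[II, \S3]{Illusie}.
\end{enumerate}

\begin{prop}\label{padic}
The slopes of $D$ are nonnegative.
The $\varphi$-module $D/ND$ is built from a $\varphi$-module with slopes at least one and the $H^b_\crys(Y^{(d-b)})$ with $1\leq b\leq d$.
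\end{prop}

\begin{proof}
The first assertion holds because $H$ gives a $\varphi$-stable lattice.
Let $T\subseteq D$ be the subspace spanned by the image of $\Lambda$, or equivalently of $c(\Z^P)$, under the unit map $\Z\to W_n\omega^\bullet$.

We claim that $T\subseteq ND$.
The two morphisms of complexes
\[\Z[-1]\to W_n\omega^\bullet[-1]\xrightarrow{\wedge\theta}W_n\widetilde\omega^\bullet
\qquad\text{and}\qquad
\Z[-1]\xrightarrow{\pi}M_Y[-1]\xrightarrow{\dlog}W_n\widetilde\omega^\bullet\]
coincide, since both send $1$ to $\theta$.
The second kills $\Lambda$ on cohomology.
By (b), the image of $\Lambda$ in $H^d(Y,W_n\omega^\bullet)$ therefore lies in the image of $N$.
Passing to the limit over $n$ proves the claim.

Thus $D/ND$ is a quotient of $D/T$.
Consider the projection $\rho\colon D\to H^d(Y,W\cO_Y)[1/p]$.
The image of $\varprojlim_nH^d(Y,W_n\omega^{\geq1})$ is a lattice in $\ker\rho$.
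By (a), the maps $p^{m-1}F$ commute with the differential of $W_\bullet\omega^{\geq1}$, so this lattice is stable under $\varphi/p$.
Hence $\ker\rho$ has slopes at least one.
Finally, $D/(T+\ker\rho)$ embeds in the cokernel of $c\colon K_0^P\to H^d(Y,W\cO_Y)[1/p]$, to which \eqref{coker} and (d) apply.
\end{proof}

From now on, $X$ is an arbitrary proper smooth variety over $k$ of dimension $d\geq1$.

\begin{lem}\label{reduction}
Let $0<i<2d$, and put $h=\min(i,2d-i)$ and $e=\max(0,i-d)$.
There are a finite extension $k'/k$ and an $h$-dimensional variety $Z$ over $k'$ with a split model such that, for every prime $\square\neq\Char k$, the $G_{k'}$-representation $H^i(X_{\kb},\Q_\square)$ is a direct summand of $H^h(Z_{\kb},\Q_\square)(-e)$.
\end{lem}

\begin{proof}
We enlarge $k$ as needed.
For an alteration $g$ between proper smooth varieties, $g_*g^*$ is multiplication by $\deg g$, so $g^*$ is a split injection.
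By \cite[Theorem 4.1]{deJong}, we may thus assume that $X$ is projective.
Let $u\colon Z'\hookrightarrow X$ be a smooth linear section of dimension $h$.
The map
\[u_*u^*\colon H^h(X_{\kb},\Q_\square)\longrightarrow H^{2d-h}(X_{\kb},\Q_\square)(d-h)\]
is bijective by the hard Lefschetz theorem \cite[Th\'eor\`eme 4.1.1]{WeilII}.
So $u^*$ is a split injection in degree $h$, and $H^i(X_{\kb},\Q_\square)\cong H^h(X_{\kb},\Q_\square)(-e)$.
By \cite[Theorem 6.5]{deJong}, some alteration $Z$ of $Z'$ has a projective strictly semi-stable model, which we may take to be split.
\end{proof}

\begin{thm}\label{main}
If $k$ is an MLF, then assertions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{A} hold.
\end{thm}

\begin{proof}
For $S$ projective and smooth over $\kr$, both $H^b(\overline S,\Q_\ell)$ and $H^b_\crys(S)$ are pure of weight $b$ \cite{WeilI,KM}.
In particular:
\begin{itemize}
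\item[$(*)$] If $b\neq2s$, then $\Q_\ell$ is not a subquotient of the $G_{\kr}$-representation $H^b(\overline S,\Q_\ell)(s)$, and $K_0$ is not a subquotient of the $\varphi$-module $H^b_\crys(S)(s)$.
\end{itemize}
The cohomology of $X_{\kb}$ in degrees $0$ and $2d$ is $\Q_\square$ and $\Q_\square(-d)$.
This settles those degrees, using $(*)$ with $S$ a point for (iii).

Let $0<i<2d$.
A finite extension of $k$ preserves weights, and can only enlarge invariants and coinvariants.
So we may assume that $k'=k$ in Lemma \ref{reduction}.
Put $V=H^h(Z_{\kb},\Q_\square)$.
Then $V^\vee\cong V(h)$ by Poincar\'e duality, and $e+h=\min(i,d)$.

Let $\square=\ell$.
By Proposition \ref{ladic}, the weights of $V_{I_k}$ have the form $b+2m$ with $b,m\geq0$ and $1\leq b+m\leq h$, so they lie in $[1,2h]$.
Since $V^{I_k}$ is dual to $V_{I_k}(h)$, its weights lie in $[0,2h-1]$.
Twisting by $-e$ gives (i) and (ii).

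For (iii), we must show that $V(r)^{G_k}\neq0$ implies $0\leq r\leq h-1$.
A nonzero invariant gives an injection $\Q_\square(-r)\to V$ and, dually, a surjection $V\to\Q_\square(r-h)$.
If $\square=\ell$, this surjection factors through $V_{I_k}$, so Proposition \ref{ladic} and $(*)$ give $2(h-r)\in[1,2h]$.
If $\square=p$, the functor $\Dst$ gives an injection $K_0(-r)\to D=\Dst(V)$ and a surjection $D/ND\to K_0(r-h)$.
Slopes are nonnegative, so $0\leq r\leq h$, and Proposition \ref{padic} and $(*)$ exclude $r=h$.

Finally, $H^i(X_{\kb},\Q_\square)_{G_k}$ is dual to $H^{2d-i}(X_{\kb},\Q_\square(d))^{G_k}$, which we have shown to vanish for $i\neq0$.
\end{proof}

\section{Quasi-highly Kummer-faithful fields}

In this section, we pass to sub-$p$-adic fields and to infinite residue fields.

\begin{thm}\label{subpadic}
If all finite extensions of a field $k$ satisfy $(\dagger)$, then so does every finitely generated extension $K$ of $k$.
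Every sub-$p$-adic field is quasi-highly Kummer-faithful.
\end{thm}

\begin{proof}
Let $X$ be a proper smooth variety over $K$, and let $i>0$.
Spread $X$ out to a proper smooth morphism $g$ with geometrically connected fibers, over a normal integral $k$-scheme $S$ of finite type with function field $K$.
The sheaf $R^ig_*\Q_\square$ is lisse and $G_K\to\pi_1(S)$ is surjective.
So $H^i(X_{\overline K},\Q_\square)_{G_K}$ is the space of $\pi_1(S)$-coinvariants of any geometric stalk.
For a closed point $s\in S$, this is a quotient of the $G_{\kappa(s)}$-coinvariants of the cohomology of the geometric fiber at $s$.
These vanish because $\kappa(s)/k$ is finite.

By Theorem \ref{main}, all finitely generated extensions of $\Q_p$ now satisfy $(\dagger)$.
The property $(\dagger)$ passes from a field $L$ to a subfield $K$, since $G_L$ acts on $H^i(X_{\overline L},\Q_\square)=H^i(X_{\overline K},\Q_\square)$ through $G_K$.
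It remains to note that finite extensions of sub-$p$-adic fields are sub-$p$-adic.
\end{proof}

\begin{thm}\label{large}
Let $k$ be a CDVF with $\kr$ algebraic over $\F_p$, and let $\square\neq\Char k$ be a prime such that $G_{\kr}$ has a nontrivial pro-$\square$ quotient.
Then Theorem \ref{A}\,\textup{(iii)} holds for $k$ and $\square$.
\end{thm}

\begin{proof}
The hypothesis says that $G_{\kr}\subseteq\widehat\Z$ contains an open subgroup of the factor $\Z_\square$, and it is inherited by finite extensions.
The proof of (iii) used the finiteness of $\kr$ only through $(*)$.
So it suffices to check the part of $(*)$ that concerns $\square$ (cf.\ \cite[Lemmas 3.8, 3.14]{Yamamura}).

Descend $S$ to a scheme $S_0$ over a finite field $\F_q\subseteq\kr$, with $q=p^f$.
According as $\square\neq p$ or $\square=p$, put
\[E=H^b(\overline S,\Q_\square)(s)\qquad\text{or}\qquad
E=\big(H^b_\crys(S_0)(s)\otimes_{W(\F_q)}W(\overline\F_q)\big)^{\varphi=1}.\]
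This is a continuous $\Q_\square$-representation of $G_{\F_q}$, pure of weight $b-2s\neq0$; in the second case, the geometric Frobenius acts as $\varphi^f\otimes1$.
If $(*)$ failed, $E$ would have a nonzero subquotient on which $G_{\kr}$ acts trivially.
For $\square=p$, this uses base change for crystalline cohomology and the exactness of $(-)^{\varphi=1}$ over $\overline\F_q$, given by the Dieudonn\'e--Manin theorem.

The image of $G_{\F_q}$ in $\operatorname{GL}(E)$ has an open pro-$\square$ subgroup, so the prime-to-$\square$ part of $G_{\F_q}$ acts through a finite quotient.
The image of $G_{\kr}$ therefore has finite index in that of $G_{\F_q}$, and contains a positive power of the Frobenius.
Such a power does not have the eigenvalue $1$, which is a contradiction.
\end{proof}

\end{document}
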